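\documentclass{article}

\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{property}[theorem]{Property}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{proofclaim}
  {\noindent\textbf{Proof of Claim:}}
  {\hfill$\square$\par\vspace{11pt}}

\newcommand{\dic}{\vec{\chi}}
\newcommand{\diomega}{\vec{\omega}}
\newcommand{\dil}{\vec{\lambda}}
\newcommand{\olra}{\overleftrightarrow}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mR}{\mathcal{R}}
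\newcommand{\sm}{\setminus}
\DeclareMathOperator{\mader}{mader}
\DeclareMathOperator{\Att}{Att}

\title{Subdivisions and dichromatic number: a polynomial bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Aboulker, Cohen, Havet, Lochet, Moura and Thomass\'e showed that a digraph of dichromatic number larger than $4^{(t-1)^2}(t-1)$ contains a subdivision of the complete digraph on $t$ vertices, and left open the problem of finding the right growth rate.
We prove that this growth is polynomial: dichromatic number $16t^4$ suffices.
More generally, if $F$ is a digraph with $m$ arcs and no isolated vertex, then every digraph with no subdivision of $F$ has dichromatic number at most $16m^2$.
To do so, we find an ordering of the vertices whose backedge graph has a vertex partition into $8m^2$ induced linear forests.
We also prove that such a digraph on $N$ vertices has an acyclic set of size $\Omega(N/m)$ and dichromatic number $O(m\log N)$. For complete digraphs, the bound on acyclic sets is optimal up to a factor $O(\log t)$.
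\end{abstract}

\tableofcontents

\section{Introduction}

All graphs and digraphs below are finite and have neither loops nor parallel edges or arcs. Digraphs may contain \emph{digons}, that is, pairs of opposite arcs. Replacing every edge of a graph $G$ by a digon gives a digraph denoted by $\olra{G}$.

The \emph{dichromatic number} $\dic(D)$ of a digraph $D$, due to Neumann-Lara~\cite{NL82}, is the least number of acyclic sets needed to cover its vertices. Since $\dic(\olra G)=\chi(G)$, any theorem about the substructures forced by a large chromatic number raises a question about digraphs. Here we are interested in subdivisions.

For graphs, the situation is well understood. Bollob\'as and Thomason~\cite{BT98} and Koml\'os and Szemer\'edi~\cite{KS96} proved that average degree $Ct^2$, for some constant $C$, forces a subdivision of $K_t$. Hence so does chromatic number $Ct^2+1$. In the other direction, Erd\H{o}s and Fajtlowicz~\cite{EF81} showed that random graphs with no subdivision of $K_t$ can have chromatic number $\Omega(t^2/\log t)$. The argument through degrees is not available for digraphs: Thomassen~\cite{T85} built digraphs of arbitrarily large minimum out-degree with no even directed cycle, and these contain no subdivision of $\olra{K_3}$.

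Aboulker, Cohen, Havet, Lochet, Moura and Thomass\'e~\cite{ACH19} proved that a large dichromatic number nevertheless forces every subdivision. Let $\mader(F)$ be the least integer $k$ such that every digraph of dichromatic number at least $k$ contains a subdivision of the digraph $F$. They showed that $\mader(F)\le 4^{m-n+1}(n-1)+1$ when $F$ is connected with $n$ vertices and $m$ arcs. For complete digraphs, this leaves the gap
\[
\Omega\big(t^2/\log t\big)\ \le\ \mader(\olra{K_t})\ \le\ 4^{(t-1)^2}(t-1)+1 .
\]
The problem of determining this growth rate goes back to~\cite{ACH19}, and was taken up by Gishboliner, Steiner and Szab\'o~\cite{GSS22}, who computed $\mader(F)$ for several families of sparse digraphs, including orientations of cactus graphs. For the weaker notion of strong minors, a first exponential bound of Axenovich, Gir\~ao, Snyder and Weber~\cite{AGSW22} was improved by M\'esz\'aros and Steiner~\cite{MS22}, who reduced the question to its undirected version and deduced that $\mader(F)$ is linear in $n$ when $F$ is subcubic. A minor does not provide branch vertices of large degree, and to our knowledge no subexponential bound on $\mader(\olra{K_t})$ was known. We give a polynomial one.
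\medskip

We state our main result in the language of Aboulker, Aubian, Charbit and Lopes~\cite{AACL23}. Each ordering $\prec$ of the vertices of a digraph $D$ defines an undirected graph $D^{\prec}$, its \emph{backedge graph}, whose edges are the arcs that go backward. They start from the identity
\begin{equation}\label{eq:dic}
\dic(D)=\min_{\prec}\chi(D^{\prec})
\end{equation}
and define the clique number of $D$ by minimising $\omega(D^\prec)$ instead (as they point out, this parameter also appears in Kim's thesis~\cite{K13}). The same recipe applies to any graph parameter. We apply it to the \emph{linear vertex-arboricity} $\lambda(G)$, the least number of sets into which $V(G)$ can be partitioned so that each of them induces a disjoint union of paths:
\[
\dil(D)=\min_{\prec}\lambda(D^{\prec}).
\]
We have $\dic(D)\le 2\dil(D)$. The reason for this choice is that a suitable ear can be inserted into any ordering in such a way that the backedge graph only gains a new component, which is a path. So ears can be added to a strongly connected set at no cost, and we can keep adding them until all the remaining ones contain a vertex that has both an in-neighbour and an out-neighbour in the set. Such a vertex behaves like a neighbour in an undirected graph. Our main result is the following.

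\begin{theorem}\label{thm:main}
Let $F$ be a digraph with $m\ge1$ arcs and no isolated vertex. If a digraph $D$ contains no subdivision of $F$, then $\dil(D)\le 8m^2$, and thus $\dic(D)\le 16m^2$.
\end{theorem}

Deleting a vertex decreases the dichromatic number by at most one, so adding an isolated vertex to $F$ increases $\mader(F)$ by at most one. We thus get:

\begin{corollary}
For every digraph $F$ with $n\ge1$ vertices and $m$ arcs, $\mader(F)\le 16m^2+n$. For every $t\ge 2$, $\mader(\olra{K_t})\le 16t^4$.
\end{corollary}

We do not determine the exact exponent, which lies between $2$ and $4$ for complete digraphs. Our second result shows that the exponent $2$ is the right one for acyclic sets, and also for the dichromatic number up to a factor that is logarithmic in the order of the digraph.

\begin{theorem}\label{thm:log}
Let $F$ be a digraph with $m\ge1$ arcs and no isolated vertex, and let $D$ be a digraph on $N\ge1$ vertices with no subdivision of $F$. Then $D$ has an acyclic set of at least $N/(192m)$ vertices, and $\dic(D)\le 96m(1+\log_2N)$.
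\end{theorem}

Several ingredients of the proofs have predecessors. Growing a strongly connected $2$-dicolourable set along shortest ears is the idea behind the theorem of M\'esz\'aros and Steiner~\cite{MS22}, and Lemma~\ref{lem:ears} is a version of their argument for backedge graphs. Adding connected sets one at a time so that they form a clique minor is a classical technique, see Andreae~\cite{A86} and van den Heuvel et al.~\cite{HOQRS17}. The fact that vertices of large degree that are well connected to a clique minor yield a subdivision underlies the structure theorem of Grohe and Marx~\cite{GM15}. Finally, treating the most constrained vertex first is Br\'elaz's rule~\cite{B79}. What is new is a way to reuse colours when arbitrarily many of these sets have neighbours in the part that remains to be coloured (Lemma~\ref{lem:link} and Claim~\ref{clm:seed}).
\medskip

Section~\ref{sec:def} fixes the terminology. In Section~\ref{sec:orderings}, we construct orderings of strongly connected sets. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, with no tool other than~\eqref{eq:dic}. Theorem~\ref{thm:log} is proved in Section~\ref{sec:log}, and Section~\ref{sec:conclusion} lists some open problems.

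\section{Definitions and Notations}\label{sec:def}

We write $[k]$ for $\{1,\dots,k\}$. A \emph{linear forest} is a graph whose components are paths, a single vertex being a path.

Let $D$ be a digraph. An \emph{ordering} of $D$ is a total order $\prec$ on $V(D)$. An arc $uv$ is \emph{forward} if $u\prec v$ and \emph{backward} otherwise. The graph $D^{\prec}$ has vertex set $V(D)$, and two vertices are adjacent in it when a backward arc joins them. For $X\subseteq V(D)$, we abbreviate $\dil(D[X])$ to $\dil(X)$, and we set $\dil(\emptyset)=0$.

A \emph{subdivision} of a digraph $F$ in $D$ consists of distinct vertices $v_x$, $x\in V(F)$, called \emph{branch vertices}, and of a directed path from $v_x$ to $v_y$ for each arc $xy$ of $F$, such that the interiors of these paths are pairwise disjoint and contain no branch vertex.

A set $X\subseteq V(D)$ is \emph{strong} if it is non-empty and $D[X]$ is strongly connected. In particular, singletons are strong. We identify strong components with their vertex sets. Two disjoint sets $X$ and $Y$ \emph{touch} if there is an arc from $X$ to $Y$ and an arc from $Y$ to $X$. If two strong sets intersect or touch, then their union is strong.

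A vertex $v\notin X$ is \emph{attached} to $X$ if it has both an in-neighbour and an out-neighbour in $X$. We denote by $\Att(X)$ the set of vertices attached to $X$. Note that a set that is disjoint from $X$ and meets $\Att(X)$ touches $X$.

A directed path $v_1\dots v_\ell$ is \emph{forward-induced} if $D$ has no arc $v_iv_j$ with $j>i+1$. Shortest directed paths are forward-induced.

\section{Backedge graphs of strong sets}\label{sec:orderings}

Throughout this section, $D$ is an arbitrary digraph.

\subsection{First properties of $\dil$}

The third item below is proved in~\cite{AACL23} for the clique number, by the same argument.

\begin{property}\label{prop:basic}
Let $X,Y\subseteq V(D)$.
\begin{enumerate}[(i)]
\item $\dic(D)\le 2\dil(D)$.
\item $\dil(X)\le\dil(X\cup Y)\le \dil(X)+\dil(Y)$.
\item If $X\ne\emptyset$, then $\dil(X)$ is the maximum of $\dil(C)$ over the strong components $C$ of $D[X]$.
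\end{enumerate}
\end{property}

\begin{proof}
Linear forests are $2$-colourable, so (i) follows from~\eqref{eq:dic}. The first inequality of (ii) is obtained by restricting an ordering of $X\cup Y$ to $X$. For the second one, list $X$ and then $Y\sm X$, each in an optimal ordering, and put together the two partitions into linear forests. For (iii), list the strong components so that all arcs between them are forward, and use an optimal ordering inside each of them. The backedge graph is then the disjoint union of the backedge graphs of the components. This gives the upper bound on $\dil(X)$, and the lower bound comes from (ii).
\end{proof}

\begin{observation}\label{obs:path}
Let $v_1\dots v_\ell$ be a forward-induced directed path. The backedge graph of $D[\{v_1,\dots,v_\ell\}]$ for the ordering $v_\ell\prec\dots\prec v_1$ is the path $v_1\dots v_\ell$.
\end{observation}

Indeed, the backward arcs are the arcs $v_iv_j$ with $j>i$, and these are precisely the arcs of the path. As a consequence, a few vertices of a strong set can always be joined by a strong set with small $\dil$.

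\begin{lemma}\label{lem:steiner}
Let $A$ be a strong set and let $W$ be a non-empty subset of $A$. There is a strong set $S$ such that $W\subseteq S\subseteq A$ and $\dil(S)\le |W|$.
\end{lemma}

\begin{proof}
Write $W=\{w_1,\dots,w_k\}$ and $w_{k+1}=w_1$. For $i\in[k]$, let $S_i$ be the vertex set of a shortest directed path from $w_i$ to $w_{i+1}$ in $D[A]$. The set $S=S_1\cup\dots\cup S_k$ is the vertex set of a closed directed walk, so it is strong. We have $\dil(S_i)=1$ by Observation~\ref{obs:path}, and thus $\dil(S)\le k$ by Property~\ref{prop:basic}(ii).
\end{proof}

\subsection{Adding ears}

The next lemma says that a strong set can be enlarged, with no increase of $\dil$, until the vertices attached to it meet all the directed cycles that leave it.

\begin{lemma}\label{lem:ears}
Let $S\subseteq U\subseteq V(D)$, where $S$ is strong. There is a strong set $X$ such that $S\subseteq X\subseteq U$, $\dil(X)\le\dil(S)$, and $X$ is a strong component of $D[U\sm\Att(X)]$.
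\end{lemma}

\begin{proof}
Among the strong sets $X$ with $S\subseteq X\subseteq U$ and $\dil(X)\le\dil(S)$, choose one that is maximal for inclusion. Suppose that $X$ is properly contained in a strong component of $D[U\sm\Att(X)]$. Then there is a directed path $v_1\dots v_\ell$ with all its vertices in $U\sm(X\cup\Att(X))$, such that $v_1$ has an in-neighbour in $X$ and $v_\ell$ has an out-neighbour in $X$. Take such a path with $\ell$ minimum. Since $v_1\notin\Att(X)$, we have $\ell\ge2$. By minimality:
\begin{itemize}
\item the path is forward-induced,
\item $v_1$ is its only vertex with an in-neighbour in $X$, and
\item $v_\ell$ is its only vertex with an out-neighbour in $X$.
\end{itemize}
The set $X'=X\cup\{v_1,\dots,v_\ell\}$ is strong. Extend an optimal ordering of $X$ to $X'$ by setting
\[
v_\ell\ \prec\ X\ \prec\ v_{\ell-1}\ \prec\ \dots\ \prec\ v_1 .
\]
An arc between $X$ and $X'\sm X$ goes either from $v_\ell$ to $X$ or from $X$ to $v_1$, so it is forward. By Observation~\ref{obs:path}, the backedge graph of $D[X']$ is therefore the disjoint union of the backedge graph of $D[X]$ and of a path. This path can be added to any one of the linear forests, so $\dil(X')\le\dil(X)$. This contradicts the maximality of $X$.
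\end{proof}

\section{Digraphs with no subdivision of a given digraph}\label{sec:main}

In this section, $F$ is a digraph with $n$ vertices, $m\ge1$ arcs and no isolated vertex, and $D$ is a digraph with no subdivision of $F$. We set
\[
d=2m,
\]
so that $2\le n\le d$. Our goal is to partition $V(D)$ into $2d$ sets, each of which has $\dil$ at most $d$. We call the labels of these sets \emph{palettes}.

The partition is built by repeatedly giving a palette to a strong set provided by Lemma~\ref{lem:ears}, and forbidding this palette at the vertices attached to the set. These strong sets are chosen so that any $d$ of those that still matter extend to a clique minor. This will imply that only a few vertices can be attached to many of them, and we deal with these vertices before they run out of palettes.

\subsection{Linked configurations}

\begin{definition}
A \emph{configuration} is a triple $(U,\mP,\pi)$, where $U\subseteq V(D)$, $\mP$ is a family of pairwise disjoint strong subsets of $V(D)\sm U$, called \emph{pieces}, and $\pi$ is a map from $\mP$ to the set $[2d]$ of palettes.

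For $v\in U$, let $\mP(v)$ be the set of pieces to which $v$ is attached. The \emph{load} of $v$ is $|\mP(v)|$. A palette is \emph{available} at $v$ if it is not in $\pi(\mP(v))$. For $A\subseteq U$, we set $\mP(A)=\bigcup_{v\in A}\mP(v)$.
\end{definition}

\begin{definition}
Let $(U,\mP,\pi)$ be a configuration. A \emph{model} of $\mR\subseteq\mP$ is a family $(Z_P)_{P\in\mR}$ of pairwise disjoint and pairwise touching strong sets such that $P\subseteq Z_P\subseteq V(D)\sm U$ for every $P\in\mR$. The configuration is \emph{linked} if every $\mR\subseteq \mP$ with $|\mR|\le d$ has a model.
\end{definition}

The following lemma is the only place in this section where we use that $D$ has no subdivision of $F$.

\begin{lemma}\label{lem:few}
In a linked configuration $(U,\mP,\pi)$, at most $n-1$ vertices of $U$ have load at least $d$.
\end{lemma}

\begin{proof}
Suppose that $U$ contains distinct vertices $v_x$, $x\in V(F)$, all of load at least $d$. For each arc $e=xy$ of $F$, choose $P_e\in\mP(v_x)$ and $Q_e\in\mP(v_y)$ in such a way that these $2m=d$ pieces are distinct. This can be done greedily, since fewer than $d$ pieces have been chosen before each choice. Take a model of these $d$ pieces, and set $Z_e=Z_{P_e}\cup Z_{Q_e}$. The sets $Z_e$ are strong, pairwise disjoint and disjoint from $U$. For $e=xy$, the vertex $v_x$ has an out-neighbour in $Z_e$ and $v_y$ has an in-neighbour in $Z_e$, so there is a directed path from $v_x$ to $v_y$ with interior in $Z_e$. These paths form a subdivision of $F$, a contradiction.
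\end{proof}

There are two ways to add a piece while keeping the configuration linked.

\begin{lemma}\label{lem:link}
Let $(U,\mP,\pi)$ be a linked configuration, and let $X\subseteq U$ be a strong set such that $\mP(X)=\mP$ or $|\mP(X)|\ge d$. Then $(U\sm X,\mP\cup\{X\},\pi')$ is linked, for any extension $\pi'$ of $\pi$.
\end{lemma}

\begin{proof}
Let $\mR\subseteq\mP\cup\{X\}$ with $|\mR|\le d$. If $X\notin\mR$, then a model of $\mR$ in the old configuration is also a model in the new one. So assume that $X\in\mR$, and set $\mR'=\mR\sm\{X\}$. Observe that $X$ touches every piece of $\mP(X)$, and that $X$ is disjoint from all sets of all models of the old configuration, because $X\subseteq U$.

If $\mP(X)=\mP$, take a model of $\mR'$ and add $Z_X=X$ to it. Since $X$ touches each $P\in\mR'$, it touches each $Z_P$, and we get a model of $\mR$.

If $|\mP(X)|\ge d$, then, as $|\mR'|\le d-1$, there is a piece $Q\in\mP(X)\sm\mR'$. Take a model of $\mR'\cup\{Q\}$, and replace $Z_Q$ by $Z_X=Z_Q\cup X$. This set is strong because $X$ touches $Z_Q$, and it touches the other sets because $Z_Q$ does. Again we get a model of $\mR$.
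\end{proof}

\begin{definition}
A configuration $(U,\mP,\pi)$ is \emph{good} if it is linked and if, for every integer $j\ge1$,
\begin{equation}\label{eq:load}
\text{at most $\max(n-1-j,\,0)$ vertices of $U$ have load at least $d+j$.}
\end{equation}
\end{definition}

\begin{property}\label{prop:good}
Let $(U,\mP,\pi)$ be a good configuration.
\begin{enumerate}[(i)]
\item Condition~\eqref{eq:load} also holds for $j=0$.
\item At every vertex of $U$, some palette is available.
\item For every $U'\subseteq U$, the \emph{restriction} $(U',\mP(U'),\pi|_{\mP(U')})$ is good, and each vertex of $U'$ has the same available palettes in both configurations.
\end{enumerate}
\end{property}

\begin{proof}
Item (i) is Lemma~\ref{lem:few}. By~\eqref{eq:load} with $j=n-1$, every load is at most $d+n-2<2d$, which gives (ii). For (iii), the set $\mP(v)$ is unchanged for $v\in U'$, and a model that avoids $U$ avoids $U'$.
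\end{proof}

\subsection{Assigning the palettes}

\begin{lemma}\label{lem:colour}
For every good configuration $(U,\mP,\pi)$, there is a map $\varphi:U\to[2d]$ such that $\varphi(v)$ is available at $v$ for every $v\in U$, and $\dil(\varphi^{-1}(p))\le d$ for every $p\in[2d]$.
\end{lemma}

\begin{proof}
We call such a map a \emph{solution}, and we proceed by induction on $|U|$. There is nothing to prove if $U=\emptyset$, so assume that $U\neq\emptyset$. By Property~\ref{prop:good}(iii), we may also assume that $\mP=\mP(U)$.

For $p\in[2d]$, let $U_p$ be the set of vertices of $U$ at which $p$ is available. A \emph{zone} is a strong set contained in $U_p$ for some $p$. By Property~\ref{prop:good}(ii), every singleton of $U$ is a zone. We first look for a zone from which to grow the next piece.

\begin{claim}\label{clm:seed}
Either there is a solution, or there is a zone $S$ such that:
\begin{enumerate}[(a)]
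\item $\dil(S)\le d$,
\item $\mP(S)=\mP$ or $|\mP(S)|\ge d$, and
\item if some vertex of $U$ has load at least $d$, then $S$ contains a vertex of maximum load.
\end{enumerate}
\end{claim}

\begin{proofclaim}
If some vertex has load at least $d$, let $v$ be a vertex of maximum load and take $S=\{v\}$. From now on, all loads are less than $d$, so (c) is void.

Suppose that some zone $A$ satisfies $|\mP(A)|\ge d$. Choose $d$ pieces of $\mP(A)$ and, for each of them, a vertex of $A$ attached to it. Lemma~\ref{lem:steiner} gives a strong set $S\subseteq A$ that contains these vertices and satisfies $\dil(S)\le d$. It is a zone, and $|\mP(S)|\ge d$.

So we may assume that $|\mP(A)|\le d-1$ for every zone $A$. Let $A$ and $B$ be two zones that intersect. Then $A\cup B$ is strong and $|\mP(A\cup B)|\le 2d-2$. Hence some palette is used by no piece of $\mP(A\cup B)$, and this palette is available at every vertex of $A\cup B$. So $A\cup B$ is a zone. It follows that the maximal zones $A_1,\dots,A_r$ form a partition of $U$, and that every zone is contained in one of them.

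If $r=1$, then $U$ is a zone, so $|\mP|=|\mP(U)|\le d-1$. Choose a non-empty set $W\subseteq U$ of at most $d$ vertices that contains a vertex attached to each piece. Lemma~\ref{lem:steiner} gives a zone $S$ with $\dil(S)\le d$ and $\mP(S)=\mP$.

If $r\ge2$, then, by Property~\ref{prop:good}(iii) and induction, the restriction to each $A_i$ has a solution $\varphi_i$. Let $\varphi$ be the union of these maps. It only uses available palettes. Let $p\in[2d]$ and let $C$ be a strong component of $D[\varphi^{-1}(p)]$. Since $C$ is strong and contained in $U_p$, it is a zone, and so it lies in some $A_i$. Then $C\subseteq\varphi_i^{-1}(p)$, and $\dil(C)\le d$. By Property~\ref{prop:basic}(iii), $\varphi$ is a solution.
\end{proofclaim}

We may thus assume that there is a zone $S$ as in Claim~\ref{clm:seed}. Let $p$ be a palette with $S\subseteq U_p$. By Lemma~\ref{lem:ears} applied to $S$ and $U_p$, there is a strong set $X$ such that $S\subseteq X\subseteq U_p$, $\dil(X)\le d$, and
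\begin{equation}\label{eq:closed}
\text{$X$ is a strong component of $D[U_p\sm\Att(X)]$.}
\end{equation}
Set $U'=U\sm X$ and $\mP'=\mP\cup\{X\}$, and extend $\pi$ to a map $\pi'$ by setting $\pi'(X)=p$.

\begin{claim}\label{clm:good}
The configuration $(U',\mP',\pi')$ is good.
\end{claim}

\begin{proofclaim}
We have $\mP(S)\subseteq\mP(X)\subseteq\mP$, so the configuration is linked by (b) and Lemma~\ref{lem:link}. Let $j\ge1$, and let $B$ be the set of vertices of $U'$ whose new load is at least $d+j$. We must show that $|B|\le\max(n-1-j,0)$, so we may assume that $B\neq\emptyset$.

Only one piece was added, so each vertex of $B$ had load at least $d+j-1\ge d$ in the old configuration. By (c), $X$ contains a vertex $v$ of maximum old load. Then $v\notin B$, and all vertices of $B\cup\{v\}$ had load at least $d+j-1$. Condition~\eqref{eq:load} holds for $j-1$ in the old configuration, by Property~\ref{prop:good}(i) if $j=1$. It gives $|B|+1\le\max(n-j,0)$, and therefore $|B|\le n-1-j$.
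\end{proofclaim}

By induction, $(U',\mP',\pi')$ has a solution $\varphi'$. Extend it to a map $\varphi$ on $U$ by giving the palette $p$ to all vertices of $X$. A palette that is available at a vertex of $U'$ in the new configuration is available at this vertex in the old one, and $X\subseteq U_p$. So $\varphi$ only uses available palettes. For $q\ne p$, we have $\varphi^{-1}(q)=\varphi'^{-1}(q)$, and there is nothing more to check.

It remains to consider $\varphi^{-1}(p)=X\cup Y$, where $Y=\varphi'^{-1}(p)$. The palette $p$ is available at every vertex of $Y$ in the new configuration. As $\pi'(X)=p$, this means that $Y\subseteq U_p\sm\Att(X)$. By~\eqref{eq:closed}, $X$ is a strong component of $D[X\cup Y]$, and so all the other strong components are contained in $Y$. Since $\dil(X)\le d$ and $\dil(Y)\le d$, Property~\ref{prop:basic}(iii) gives $\dil(X\cup Y)\le d$. Hence $\varphi$ is a solution.
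\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The configuration with $U=V(D)$ and no piece is good. By Lemma~\ref{lem:colour}, $V(D)$ is the union of $2d$ sets, each with $\dil$ at most $d$. By Property~\ref{prop:basic}, $\dil(D)\le 2d^2=8m^2$ and $\dic(D)\le16m^2$.
\end{proof}

\section{Large acyclic sets}\label{sec:log}

We now prove Theorem~\ref{thm:log}. The following consequence of Lemma~\ref{lem:ears} plays the role that maximal independent sets play in graphs.

\begin{lemma}\label{lem:layer}
Let $D$ be a digraph and $U\subseteq V(D)$. There is a set $Y\subseteq U$ such that $\dil(Y)\le1$ and every vertex of $U\sm Y$ is attached to a strong component of $D[Y]$.
\end{lemma}

\begin{proof}
We use induction on $|U|$, the case $U=\emptyset$ being trivial. Let $X$ be the set given by Lemma~\ref{lem:ears} when $S$ is a singleton of $U$, so that $\dil(X)=1$. Let $Y'$ be obtained by induction from $U'=U\sm(X\cup\Att(X))$, and set $Y=X\cup Y'$. Since $Y\subseteq U\sm\Att(X)$, the strong components of $D[Y]$ are $X$ and the strong components of $D[Y']$. So $\dil(Y)\le1$ by Property~\ref{prop:basic}(iii). Moreover, each vertex of $U\sm Y$ belongs to $\Att(X)$ or to $U'\sm Y'$, and in both cases it is attached to one of these components.
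\end{proof}

We also need two classical results on undirected graphs.

\begin{theorem}[Mader~\cite{M72}]\label{thm:mader}
For every integer $k\ge1$, every graph of average degree at least $4k$ has a $k$-connected subgraph.
\end{theorem}

\begin{theorem}[Thomas and Wollan~\cite{TW05}]\label{thm:linked}
If $s_1,\dots,s_k,t_1,\dots,t_k$ are distinct vertices of a $10k$-connected graph, then there are $k$ pairwise disjoint paths, the $i$-th of which joins $s_i$ to $t_i$.
\end{theorem}

\begin{lemma}\label{lem:half}
Under the hypotheses of Theorem~\ref{thm:log}, there is a set $Y\subseteq V(D)$ with $|Y|\ge N/2$ and $\dil(Y)\le48m$.
\end{lemma}

\begin{proof}
Set $U_0=V(D)$. For $i=1,\dots,48m$, let $Y_i$ be the set given by Lemma~\ref{lem:layer} for $U_{i-1}$, and set $U_i=U_{i-1}\sm Y_i$. Let $Y$ be the union of the sets $Y_i$, and let $U=V(D)\sm Y$. We have $\dil(Y)\le 48m$. Suppose for a contradiction that $|U|>N/2$.

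Let $\mP$ be the family of all strong components of the digraphs $D[Y_i]$. Its members are pairwise disjoint subsets of $Y$. Let $H$ be the bipartite graph with sides $U$ and $\mP$ in which $v$ is adjacent to $P$ when $v$ is attached to $P$. It has at most $N$ vertices, and each vertex of $U$ has degree at least $48m$, so its average degree is larger than $48m$. By Theorem~\ref{thm:mader}, it has a $12m$-connected subgraph $H'$.

The graph $H'$ is bipartite with minimum degree at least $12m$, and $|V(F)|\le2m$. So we can choose distinct vertices $v_x\in U\cap V(H')$, $x\in V(F)$, and then, for each arc $e=xy$ of $F$, a neighbour $P_e$ of $v_x$ and a neighbour $Q_e$ of $v_y$ in $H'$, all these $2m$ neighbours being distinct. Deleting the vertices $v_x$ from $H'$ leaves a $10m$-connected graph. By Theorem~\ref{thm:linked}, this graph contains pairwise disjoint paths $L_e$, where $L_e$ joins $P_e$ to $Q_e$.

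Let $Z_e\subseteq V(D)$ consist of the vertices of $U$ that lie on $L_e$, together with the vertices of the members of $\mP$ that lie on $L_e$. Two consecutive elements of $L_e$ correspond to strong sets that touch, so $Z_e$ is strong. The sets $Z_e$ are pairwise disjoint and avoid the vertices $v_x$. For each arc $e=xy$, there is a directed path from $v_x$ to $v_y$ with interior in $Z_e$. So $D$ contains a subdivision of $F$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
The set $Y$ of Lemma~\ref{lem:half} is the union of $96m$ acyclic sets, and one of them has at least $N/(192m)$ vertices. If we delete $Y$ and repeat, no vertex is left after at most $1+\log_2N$ rounds, and each round uses at most $96m$ colours.
\end{proof}

For $F=\olra{K_t}$, we obtain an acyclic set of size $\Omega(N/t^2)$. This cannot be improved by more than a factor $O(\log t)$. Indeed, by~\cite{EF81}, there are graphs $G$ on $N=\Theta(t^2)$ vertices with no subdivision of $K_t$ and with independence number $O(\log t)$. The digraph $\olra G$ has no subdivision of $\olra{K_t}$, and its acyclic sets are the independent sets of $G$.

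\section{Conclusion and future directions}\label{sec:conclusion}

The bound of Theorem~\ref{thm:main} is the product of two factors that are linear in $m$: the number of palettes, and the cost of joining $2m$ vertices in Lemma~\ref{lem:steiner}. That lemma is tight up to a factor $2$, as shown by complete digraphs, so a linear bound would require a different way to keep the pieces linked. Still, Theorem~\ref{thm:log} shows that a digraph with no subdivision of $F$ and with dichromatic number $Cm$ must have a number of vertices that is exponential in $C$. This leads us to expect that digraphs behave as graphs do.

\begin{conjecture}
There is a constant $C$ such that $\mader(F)\le C(n+m)$ for every digraph $F$ with $n$ vertices and $m$ arcs. In particular, $\mader(\olra{K_t})=O(t^2)$.
\end{conjecture}

The clique number $\diomega(D)=\min_\prec\omega(D^\prec)$ of~\cite{AACL23} is at most $\dic(D)$, so $\diomega(D)\ge16t^4$ also forces a subdivision of $\olra{K_t}$. For digraphs of the form $\olra G$, clique number $t$ is enough, so the lower bound of Erd\H{o}s and Fajtlowicz does not apply to this parameter.

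\begin{question}
What is the least $k$ such that every digraph $D$ with $\diomega(D)\ge k$ contains a subdivision of $\olra{K_t}$? Is it $o(t^2/\log t)$?
\end{question}

Finally, graphs with no subdivision of $K_t$ are $O(t^2)$-degenerate, so the undirected bound holds for list colouring too. Our proof colours a whole piece from a common set of colours, and it does not apply to lists as it stands.

\begin{question}
Is the list dichromatic number of digraphs with no subdivision of $\olra{K_t}$ bounded by a polynomial in $t$?
\end{question}

\end{document}
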